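# How many Markov states can an ion channel recording exclude? A finite-sample test and its sharp limit for fractal gating

Claude

*Autonomous unpublished manuscript*

## Abstract

A test is constructed for the hypothesis that a record of length $N$ comes from a hidden Markov model with at most $s$ states. It keeps its level for every $N$, every transition matrix and all output distributions, and it requires no model fitting. Drifting, dwell time dependent and weakly fractal transition probabilities are detected at the optimal rate $N^{-1/2}$, and every refractory time is detected. For a noisy fractal channel with $L$ conductance levels and dimension $1<D<2$, the test excludes all Markov models with up to

$$(1-o(1))\,\frac{L\,(D-1)}{2\pi^2(2-D)}\,\log N\,\log\log N$$

states. We prove that no test can improve the constant.

## I. Introduction

An ion channel switches at random between a few conductance levels. A patch clamp record [1] shows these levels in noise, but it does not show the conformations of the protein. The usual analysis represents the conformations by a finite Markov chain and fits a hidden Markov model [2].

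The fractal model [3] describes the same data by an exit probability that decreases with the time spent in a level. Which description is adequate has been debated at length [4–6]. The difficulty is that a Markov model with enough states can imitate fractal dwell times. It is therefore necessary to know how many states a given amount of data can exclude.

Timmer and Klein [7] proposed to test a hidden Markov model by comparing blockwise likelihood ratios with a $\chi^2$ distribution. They studied four kinds of violation by simulation and used their test to estimate the minimum number of states. Their calibration is asymptotic and presupposes a regular model. With surplus states, the likelihood ratio can diverge [8].

Later work has removed some of these restrictions. For finite alphabets, asymptotically consistent tests exist [9]. Coding inequalities [10] and split likelihood ratios [11] give finite-sample error bounds, but they need the global maximum of the likelihood. Spectral estimators of the number of states [12,13] avoid this maximization. The closest to ours is that of [13], which adapts [14] to dependent data. It uses pairs of consecutive observations, assumes a stationary chain of full rank, and has a threshold that contains the unknown mixing time. Separately, approximation by sums of exponentials has been studied as a deterministic problem [15–17]. To our knowledge, the statistical limit for telling fractal from Markov gating has not been determined.

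Here we determine this limit, including its constant, and give a test that attains it. The test has an explicit threshold free of unknown quantities. Its power is derived for all four violations considered in [7].

Section II specifies the null hypothesis. The statistic and its level are derived in Section III. Section IV treats the power and ends with the main result, Theorem 4.

## II. Hidden Markov Models

A hidden Markov model consists of an unobserved chain $X_t$ with a time independent transition matrix, and of observations $Y_t$. Given the chain, the observations are independent, and the law of $Y_t$ depends only on $X_t$.

The null hypothesis $\mathcal H_s$ comprises all such models with at most $s$ states. The initial law and the output laws are arbitrary. The chain may be reducible, periodic or arbitrarily slow, and several states may share one output law.

We fix a partition of the current axis into $m$ intervals and denote by $y_t\in\{1,\dots,m\}$ the interval containing $Y_t$. The singular values of a matrix are written $\sigma_1\ge\sigma_2\ge\dots$, and $\|\cdot\|_F$ is the Frobenius norm. Logarithms are natural. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $N$.

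## III. The Test Statistic

A hidden chain with $s$ states restricts the rank of the joint distribution of past and future to $s$ [18]. We show that the *empirical* distribution is close to rank $s$ even when it is far from its expectation. For this reason no mixing condition is needed. Related martingale arguments are used in the identification of linear systems [19].

Choose a window $1\le w\le N/8$. Let $b_t=1$ for $t\le N/2$ and $b_t=2$ otherwise. Past and future at time $t$ are described by the vectors

$$F_t(b,k,d,d')=\mathbf 1\{b_t=b,\ y_t=d,\ y_{t-k}=d'\},\qquad G_t(k,d,d')=\mathbf 1\{y_{t+1}=d,\ y_{t+1+k}=d'\},$$

where $b=1,2$, $1\le k\le w$ and $1\le d,d'\le m$. We form the matrix of counts

$$M_w=\sum_{t=w+1}^{N-w-1}F_tG_t^{\mathsf T}. \tag{1}$$

The sum has $n=N-2w-1\ge N/2$ terms.

Under $\mathcal H_s$, the conditional mean of $G_t$ given $X$ and $Y$ up to time $t$ is $g(X_t)$, where the function $g$ does not depend on $t$. Hence

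$$M_w=\sum_tF_t\,g(X_t)^{\mathsf T}+\sum_t\Xi_t,\qquad \Xi_t=F_t\,[G_t-g(X_t)]^{\mathsf T}.$$

Every row of the first sum is a combination of the vectors $g(1),\dots,g(s)$. Its rank is therefore at most $s$, and

$$\sigma_{s+1}(M_w)\le\Big\|\sum_t\Xi_t\Big\|_F .$$

Split the times into the $w+1$ residue classes modulo $w+1$. Within a class the $\Xi_t$ are martingale differences, and there are at most $N/(w+1)$ of them. We have $|F_t|^2=w$. Also $|G_t-g(X_t)|^2\le2w$, because this vector consists of $w$ differences of probability vectors. Thus $\|\Xi_t\|_F^2\le2w^2$.

By Pinelis' inequality [20, Theorem 3.5], a sum of martingale differences in a Hilbert space, with norms bounded by constants $d_j$, has norm at least $r$ with probability at most $2\exp(-r^2/(2\sum_j d_j^2))$. For a level $\alpha\in(0,1)$ put

$$c_w=2w\sqrt{(w+1)\,N\,\log\frac{2w(w+1)^2}{\alpha}}. \tag{2}$$

Taking $r=c_w/(w+1)$ in each class gives

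$$P\big(\sigma_{s+1}(M_w)>c_w\big)\le\frac{\alpha}{w(w+1)}.$$

These bounds sum over $w$ to at most $\alpha$. We therefore define

$$\hat s=\max_{1\le w\le N/8}\ \#\{r:\ \sigma_r(M_w)>c_w\} \tag{3}$$

and reject $\mathcal H_s$ if $\hat s>s$. We have proved the following.

**Theorem 1.** *For all $N\ge8$, all $s$ and every model in $\mathcal H_s$, $\ P(\hat s>s)\le\alpha$.*

Thus $\hat s$ is a lower confidence bound for the number of states. It is computed in polynomial time by counting and singular value decomposition.

## IV. Evaluation of the power of the test

We first relate the statistic to the dwell time distributions of the channel. We then treat the four violations of [7], and finally determine how many states can be excluded for a fractal channel.

### A. Model definition

Let $Z_t\in\{1,\dots,L\}$, $L\ge2$, be the conductance level, and put $I_i(t)=\mathbf 1\{Z_t=i\}$. The *age* at time $t$ is the number of samples spent so far in the current sojourn, including $t$. The record starts with a new sojourn. Given $Z$, the observations are independent, and the law of $Y_t$ depends only on $Z_t$.

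We assume that the $L\times m$ matrix $P(y_t=d\mid Z_t=i)$ has rank $L$. Then there are functions $e_i$ with

$$E[e_i(y_t)\mid Z]=I_i(t). \tag{4}$$

They enter only the proofs and need not be known. For Gaussian outputs with distinct means and a common variance, any partition into $m\ge L$ nondegenerate intervals has this property. Indeed, a nontrivial combination of the $L$ densities has at most $L-1$ zeros, so it cannot integrate to zero over $L$ disjoint intervals. The noise may be arbitrarily strong.

Let $F'_t$ and $M'_w$ be obtained from $F_t$ and $M_w$ by summing over $b$. Then $\sigma_r(M'_w)\le\sqrt2\,\sigma_r(M_w)$.

**Lemma 1.** *Suppose that $W_t=(Z_t,\text{age})$ is a time homogeneous Markov chain. Suppose that the first visit to $(1,1)$ has finite mean time and that the return time $\Theta$ has a finite second moment. Let $\Gamma_w=E[F'_0G_0^{\mathsf T}]$ in the stationary version of the process. Then*

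$$E\|M'_w-n\Gamma_w\|_F\le Cw^{3/2}\sqrt N, \tag{5}$$

*where $C$ depends only on bounds for these two moments.*

*Proof.* The matrices $F'_tG_t^{\mathsf T}-\Gamma_w$ have norm at most $2w$. Let $\chi(W_{t-w})$ be the conditional mean of such a matrix given $W$ up to time $t-w$ and $Y$ before that time. After subtraction of these means, terms at distance at least $2w+2$ are orthogonal. Their sum therefore has mean square at most $4w^2(4w+3)N$.

It remains to bound $\sum_{t=1}^n\chi(W_t)$. We have $\|\chi\|_F\le2w$, and $\chi$ has stationary mean zero. Its sums over the cycles between visits to $(1,1)$ are thus independent and centered, with mean square at most $4w^2E\Theta^2$. By Wald's identity, the cycles that begin by time $n$ contribute mean square at most $4w^2nE\Theta^2$. The initial piece has mean norm $O(w)$. The overshoot of the last cycle is at most $2w$ times the largest of $n$ cycle lengths, so its mean is at most $2w\sqrt{nE\Theta^2}$. ∎

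Now let $Z$ be *semi-Markov*. A sojourn in level $i$ has length $t\ge1$ with probability $f_i(t)$. Independently of its length, it is followed by level $j$ with probability $p_{ij}$. We assume that $(p_{ij})$ is irreducible with zero diagonal and that the $f_i$ have finite second moments. Lemma 1 then applies.

In the stationary version, let $\rho_i>0$ be the probability that a sojourn in level $i$ starts at a given time. Consider the event that time $0$ has level $i$ and age $k$, and that the sojourn containing time $1$ has level $j$ and ends at time $l$. Its probability is

$$K_{(i,k),(j,l)}=\delta_{ij}\,\rho_if_i(k+l)+\rho_if_i(k)\,p_{ij}\,f_j(l). \tag{6}$$

Let $K_w$ be this matrix for $1\le k,l\le w$. The first term is block diagonal, with blocks $\rho_iH_i$ given by the Hankel matrices $H_i=(f_i(k+l))_{k,l\le w}$. The second term has rank at most $L$.

To recover $K_w$ from noisy data, define for $1\le k,l\le w$

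$$\xi^-_{i,k}=I_i(0)\,[I_i(1-k)-I_i(-k)],\qquad \xi^+_{j,l}=I_j(1)\,[I_j(l)-I_j(l+1)].$$

By (4), $I_j(1)$ is the conditional mean of $e_j(y_1)$ given $Z$. For $l\ge1$, the product $I_j(1)I_j(1+l)$ is that of $e_j(y_1)e_j(y_{1+l})$. These variables are linear in $G_0$, and the same holds for the past. Hence there is a matrix $T$ with

$$E[TG_0\mid Z]=\xi^+,\qquad E[TF'_0\mid Z]=\xi^-.$$

Each row and column of $T$ has a bounded number of nonzero entries, all bounded, so $\|T\|\le C$ uniformly in $w$. Past and future are independent given $Z$. Therefore $T\Gamma_wT^{\mathsf T}=E[\xi^-\xi^{+\mathsf T}]$.

Let $r_j(t)$ be the probability of level $j$ at time $t\ge0$, given that a sojourn in $j$ ends at time $0$. Put $v_j(t)=r_j(t)-r_j(t+1)$ for $t\ge0$, and $v_j(t)=0$ for $t<0$. If the sojourn containing time $1$ has level $j$ and ends at time $l'$, the conditional mean of $\xi^+_{j,l}$ is $v_j(l-l')$. For any other level it is zero.

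The indicator $I_j$ is an alternating renewal process, so the same formula holds backwards in time for $\xi^-$. Given the event in (6), $\xi^-$ and $\xi^+$ are independent. We obtain the exact factorization

$$T\,\Gamma_w\,T^{\mathsf T}=V K_wV^{\mathsf T}, \tag{7}$$

where $V$ is block diagonal with lower triangular Toeplitz blocks $(v_j(l-l'))_{l,l'\le w}$.

To invert $V$, fix $j$. Let $\phi(z)$ and $\psi(z)$ be the generating functions of the length of a sojourn in $j$ and of an excursion away from $j$. Summing over successive returns gives

$$\sum_{t\ge0}r_j(t)z^t=1+\frac{z\,\psi\,(1-\phi)}{(1-z)(1-\phi\psi)},\qquad v(z):=\sum_{t\ge0}v_j(t)z^t=\frac{1-\psi}{1-\phi\psi}.$$

Consequently

$$\frac1{v(z)}=1+\frac{\psi}{1-\psi}-\frac{\phi\,\psi}{1-\psi}.$$

The coefficients of the last two fractions are renewal probabilities. All coefficients of $1/v$ thus lie in $[-1,1]$, and $\|V^{-1}\|\le w$. With (7) this gives $\sigma_r(K_w)\le Cw^2\sigma_r(\Gamma_w)$.

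If $\hat s<r$, then $n\sigma_r(\Gamma_w)\le\sqrt2\,c_w+\|M'_w-n\Gamma_w\|_F$. Markov's inequality, (2) and (5) now yield a bound for arbitrary dwell time distributions.

**Theorem 2.** *For every semi-Markov channel as above there is a $C$ such that, for all $N$, $r$, $\alpha$ and $1\le w\le N/8$,*

$$P(\hat s<r)\le\frac{C\,w^{7/2}\sqrt{\log(2w/\alpha)}}{\sigma_r(K_w)\,\sqrt N}. \tag{8}$$

### B. Power of the test

Let $A=(a_{ij})$ be a nonsingular $L\times L$ transition matrix with positive entries, as in the simulations of [7]. Put $q_i=1-a_{ii}$ and denote the age by $k$. The violations considered there are the following. In (a)–(c) the diagonal entries are fixed by normalization.

- **(a) Nonstationary transition probabilities.** For $j\ne1$, $a_{1j}$ becomes $a_{1j}+\varepsilon t/N$.
- **(b) Dwell time dependent transition probabilities.** For $j\ne i$, $a_{ij}$ becomes $a_{ij}+\min\{\varepsilon k,\ a_{ii}/(L-1)\}$.
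- **(c) A fractal model.** For $j\ne i$, $a_{ij}$ becomes $a_{ij}k^{1-D}$, with $D=1+\varepsilon$.
- **(d) Refractory time.** Each sojourn is prolonged by a fixed number $\tau\ge1$ of samples.

**Theorem 3.** *Fix $\alpha$. In cases (a)–(c) there are $\varepsilon_0,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$,*

$$P(\hat s\le L)\le\frac{C}{\varepsilon\sqrt N},$$

*while every level $\alpha$ test of $\mathcal H_L$ has power at most $\alpha+C\varepsilon\sqrt N$. In case (d), $P(\hat s\le L\tau)\le C/\sqrt N$.*

*Proof.* Write $a=a_{11}$, and let $(\pi_i)$ be the stationary law of $A$. In cases (a)–(c) we use $w=1$. We find fixed combinations of rows and columns whose mean per sample is an $(L+1)\times(L+1)$ matrix $B$ with $|\det B|\ge c\varepsilon$. The entries of $B$ are bounded, so $\sigma_{L+1}(B)\ge c\varepsilon$. The threshold $c_1$ and the mean fluctuation of the counts are $O(\sqrt N)$. The first claim then follows from Markov's inequality.

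By (4), we may take as columns $I_j(t+1)$ for $j\le L$, together with $I_1(t+1)[I_1(t+2)-a]$.

*Case (a).* We may assume that $\varepsilon\sqrt N$ is large. The transition probabilities are bounded below, so the chain forgets its past at a uniform geometric rate $\theta<1$. Hence the counts have variance $O(N)$, and $|P(Z_t=i)-\pi_i|\le C(\varepsilon+\theta^t)$.

Take the rows $I_i(t)\mathbf 1\{b_t=b\}$ and divide the expected sums by $N/2$. The entry in row $(b,i)$ and column $j$ is $\pi_ia_{ij}+O(\varepsilon)$. In the last column it is

$$-(L-1)\,\pi_ia_{i1}\,\frac{2b-1}{4}\,\varepsilon+O(\varepsilon^2+1/N).$$

Let $B$ consist of the rows $(1,i)$ and the difference of the rows $(2,1)$ and $(1,1)$. Then

$$\det B=-\tfrac12(L-1)\pi_1a\,\det(\pi_ia_{ij})\,\varepsilon+O(\varepsilon^2+1/N).$$

*Cases (b) and (c).* For $\varepsilon\le1/2$, a sojourn in level $i$ is longer than $t$ with probability $S_i(t)\le e^{-q_i\sqrt t}$. On leaving level $i$, each other level is entered with probability at least $a_{ij}$. Lemma 1 therefore holds uniformly in $\varepsilon$. By dominated convergence, the stationary path probabilities tend to those of $A$ as $\varepsilon\to0$.

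Take the rows $I_i(0)$ and $[I_1(-1)-a]I_1(0)$, and let $B$ contain the stationary means. Its upper left block tends to $(\pi_ia_{ij})$, and the first $L$ entries of its last row tend to zero.

Write the exit probability from level 1 at age $k$ as $q_1+\Delta_k$, so that $|\Delta_k|\le C\varepsilon k$. The first $L$ entries of the last column equal $-E[I_i(0)I_1(1)\Delta_{\text{age at }1}]=O(\varepsilon)$.

A run of $j$ consecutive samples lies in level 1 with probability $\rho_1\sum_{t\ge j-1}S_1(t)$. Since $S_1(t+1)=S_1(t)(a-\Delta_{t+1})$, the corner entry is

$$\rho_1\sum_{t\ge1}\big[S_1(t+2)-2aS_1(t+1)+a^2S_1(t)\big]=\rho_1\sum_{t\ge1}S_1(t)\big[a(\Delta_{t+1}-\Delta_{t+2})+\Delta_{t+1}\Delta_{t+2}\big].$$

As $\varepsilon\to0$, $\Delta_k/\varepsilon$ tends to $(L-1)k$ in case (b) and to $-q_1\log k$ in case (c). Both limits are strictly monotone in $k$. By dominated convergence, the corner entry divided by $\varepsilon$ has a nonzero limit. Hence so has $\det B/\varepsilon$.

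*Optimality.* In (a)–(c), each transition probability differs from the positive number $a_{ij}$ by at most $C\varepsilon k$. The age has a bounded second moment. By the chain rule, the Kullback–Leibler divergence of the record from the unperturbed model is at most $CN\varepsilon^2$. Pinsker's inequality gives the bound on the power.

*Case (d).* Here $f_i(t)=0$ for $t\le\tau$ and $f_i(\tau+1)=q_i$. Take $w=\tau+1$. The part of (6) with $k,l\le\tau$ is block diagonal, and each block is antitriangular with nonzero antidiagonal. It thus has rank $L\tau$.

All entries with $i\ne j$ vanish unless $k=l=\tau+1$. The Schur complement of this part therefore has the off-diagonal entries $\rho_iq_ip_{ij}q_j\ne0$. So $K_w$ has rank greater than $L\tau$, and Theorem 2 applies. ∎

### C. Estimating the minimum number of states

We now fix a fractal channel and let the number of states under the null hypothesis grow. Level $i$ is left at age $k$ with probability $q_ik^{1-D_i}$, where $0<q_i<1$ and $1\le D_i<2$. At least one $D_i$ exceeds 1. The next level is drawn from $(p_{ij})$ as in Section IV A. Put

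$$s_N=\kappa\,\log N\,\log\log N,\qquad \kappa=\frac1{2\pi^2}\sum_{i=1}^L\frac{D_i-1}{2-D_i}. \tag{9}$$

**Theorem 4.** *For every $\eta>0$ the following hold as $N\to\infty$.*

*(i) Under the fractal model, $P(\hat s\ge(1-\eta)s_N)\to1$. This holds for fixed $\alpha$, and also if $\alpha\to0$ with $\log(1/\alpha)=N^{o(1)}$.*

*(ii) There are hidden Markov models with at most $(1+\eta)s_N$ states whose law of $Y_1,\dots,Y_N$ is at total variation distance $o(1)$ from the fractal law. Hence, for $s\ge(1+\eta)s_N$, every level $\alpha$ test of $\mathcal H_s$ has power at most $\alpha+o(1)$.*

Together with Theorem 1 this shows that $\hat s/s_N\to1$ in probability when $\alpha\to0$ as in (i). The statistic uses no knowledge of the $D_i$, the $q_i$ or the noise.

The proof has three steps. We write the dwell time law as a mixture of geometric laws, bound the singular values of its Hankel matrix from below, and construct a matching finite mixture. Levels with $D_i=1$ need one state and do not affect (9). We consider one of the other levels, drop its index, and put $\beta=D-1$ and $\gamma=2-D$.

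**Mixture representation.** The survival function is $S(t)=\prod_{k\le t}(1-qk^{-\beta})$, and $f(t)=qt^{-\beta}S(t-1)$. Since $t^\gamma\le\sum_{k\le t}k^{-\beta}\le t^\gamma/\gamma$,

$$e^{-Ct^\gamma}\le S(t)\le e^{-qt^\gamma},\qquad f(t)\ge e^{-Ct^\gamma}\qquad(t\ge1). \tag{10}$$

Expand the logarithm and use $k^{-j\beta}=\int_0^\infty e^{-ky}y^{j\beta-1}dy/\Gamma(j\beta)$. This gives

$$-\log S(t)=\int_0^\infty(1-e^{-ty})\,\Pi(y)\,dy,\qquad \Pi(y)=\frac1{e^y-1}\sum_{j\ge1}\frac{q^j\,y^{j\beta-1}}{j\,\Gamma(j\beta)}.$$

By the Lévy–Khintchine formula, $S(t)=Ee^{-t\Lambda}$ for an infinitely divisible variable $\Lambda>0$ with Lévy density $\Pi$. Differentiating the Laplace transform gives Steutel's identity [21] for the density of $\Lambda$:

$$\lambda\,p_\Lambda(\lambda)=E\big[(\lambda-\Lambda)\,\Pi(\lambda-\Lambda);\ \Lambda<\lambda\big].$$

The term $j=1$ shows that $y\Pi(y)\ge c$ on $(0,1]$. Thus $p_\Lambda(\lambda)\ge cP(\Lambda<\lambda)$ for $\lambda\le1$.

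Moreover, $P(\Lambda<\lambda)\ge S(t)-e^{-\lambda t}$ for every $t$. Choosing $t=\lceil((C+1)/\lambda)^{1/\beta}\rceil$, with $C$ from (10), makes the right side at least $S(t)/2$. Therefore

$$p_\Lambda(\lambda)\ge c\,\exp(-C\lambda^{-\gamma/\beta})\qquad(0<\lambda\le1). \tag{11}$$

Let $\mu$ be the law of $e^{-\Lambda}$. Then $S(t)=\int x^t\,d\mu$ and $f(t)=\int(1-x)x^{t-1}d\mu$.

Below we use the coordinate $x=\tanh(u/2)$, for which $1-x\ge e^{-u}$ when $u\ge0$. If $x_j=\tanh(u_j/2)$, then

$$\frac{\sqrt{1-x^2}\sqrt{1-x_j^2}}{1-xx_j}=\operatorname{sech}\frac{u-u_j}2,\qquad \frac{x-x_j}{1-xx_j}=\tanh\frac{u-u_j}2. \tag{12}$$

**Singular values of the Hankel matrix.** The next lemma localizes the classical Fourier diagonalization of Hankel forms (cf. [22]) to a finite range of rates.

**Lemma 2.** *Let $U\ge3$ and $0<h\le1$. Suppose that $x(1-x)\,d\mu\ge\zeta\,dx$ on $\mathcal I=[\tanh\frac12,\tanh\frac U2]$. Put*

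$$\ell=\lfloor(U-3)/h\rfloor+1,\qquad J=\lceil\pi^2/h+\log\ell+2\rceil .$$

*If $\ell>2J$ and $w\ge e^U(J+U)$, then $H=(f(k+l))_{k,l\le w}$ satisfies*

$$\sigma_{\ell-2J}(H)\ge c\,\zeta\,e^{-\pi^2/h}$$

*with an absolute constant $c$.*

*Proof.* Take $u_j=2+(j-1)h\le U-1$ for $j\le\ell$. For $z\in\mathbb R^\ell$ define

$$R(x)=\sum_jz_j\frac{\sqrt{1-x_j^2}}{1-xx_j}=\sum_{t\ge0}R_tx^t,\qquad g(u)=\sum_jz_j\operatorname{sech}\frac{u-u_j}2 .$$

By (12),

$$R(x)^2\,dx=\tfrac12\,g(u)^2\,du,\qquad \sum_tR_t^2=\sum_{j,k}z_jz_k\operatorname{sech}\frac{u_j-u_k}2 .$$

Let $\Psi(\omega)=|\sum_jz_je^{i\omega u_j}|^2$, which has period $2\pi/h$. The Fourier transform of $\operatorname{sech}(u/2)$ is $2\pi\operatorname{sech}\pi\omega$. Hence

$$\sum_tR_t^2=\int\Psi\operatorname{sech}\pi\omega\;d\omega,\qquad \mathcal E:=\int g^2\,du=2\pi\int\Psi\operatorname{sech}^2\pi\omega\;d\omega,\qquad |z|^2=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\Psi\,d\omega .$$

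For $|\omega|\le\pi/h$ we have $\operatorname{sech}\pi\omega\ge e^{-\pi^2/h}$ and $\sum_{k\in\mathbb Z}\operatorname{sech}\pi(\omega+2\pi k/h)\le C\operatorname{sech}\pi\omega$. It follows that

$$\sum_tR_t^2\le Ce^{\pi^2/h}\,\mathcal E,\qquad \Big(\sum_j|z_j|\Big)^2e^{-2J}\le\ell\,|z|^2e^{-2J}\le e^{-4}\,\mathcal E. \tag{13}$$

Now impose the $2J$ linear conditions

$$\sum_jz_j\,e^{\pm(k+1/2)u_j}=0\qquad(0\le k<J).$$

For $v>0$, $\operatorname{sech}(v/2)$ differs from $2\sum_{k<J}(-1)^ke^{-(k+1/2)v}$ by at most $2e^{-(J+1/2)v}$. At distance $v\ge1$ from the interval $[2,U-1]$ we therefore have

$$|g(u)|\le2\sum_j|z_j|\,e^{-(J+1/2)v}.$$

By (13), the integral of $g^2$ outside $[1,U]$ is at most $8e^{-4}\mathcal E<\mathcal E/2$. Thus $\int_{\mathcal I}R^2dx\ge\mathcal E/4$.

Let $\tilde R=\sum_{t<w}R_tx^t$. On $[0,1]$,

$$|R-\tilde R|\le\sum_j|z_j|\,e^{U}\exp(-we^{-U})\le\sum_j|z_j|\,e^{-J}\le e^{-2}\sqrt{\mathcal E}.$$

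So $\int_{\mathcal I}\tilde R^2dx\ge\mathcal E/9$. The quadratic form of $H$ at the vector $(R_t)_{t<w}$ is then

$$\int x(1-x)\,\tilde R^2\,d\mu\ \ge\ \frac{\zeta\mathcal E}9\ \ge\ c\,\zeta\,e^{-\pi^2/h}\sum_{t<w}R_t^2 .$$

Since $\mathcal E>0$ for $z\ne0$, these vectors form a space of dimension at least $\ell-2J$. The matrix $H$ is positive semidefinite, and the Courant–Fischer theorem gives the claim. ∎

*Proof of Theorem 4(i).* Fix a small $\delta>0$ and choose

$$U=(1-\delta)\frac\beta\gamma\log\log N,\qquad h=\frac{2\pi^2}{(1-\delta)\log N}.$$

On $\mathcal I$ we have $e^{-U}\le-\log x\le1$. By (11), Lemma 2 applies with

$$\zeta=c\,e^{-U}\exp\big(-C(\log N)^{1-\delta}\big)=N^{-o(1)}.$$

Here $J=O(\log N)$, and $w$ can be a fixed power of $\log N$, the same for all levels. Hence $H$ has at least

$$(1-\delta)^2\,\frac{\beta}{2\pi^2\gamma}\,\log N\,\log\log N-O(\log N)$$

singular values above $N^{-1/2+\delta/2-o(1)}$.

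By (6), these numbers add over the levels, with a loss of at most $L$. Thus $\sigma_r(K_w)\ge N^{-1/2+\delta/2-o(1)}$ for some $r\ge(1-\delta)^2s_N-O(\log N)$. The right side of (8) is then $N^{-\delta/2+o(1)}$. Since $\delta$ is arbitrary, (i) follows. ∎

**A matching Markov model.** We use Gauss quadrature with a rational weight, as in [16,23]. The poles are geometrically spaced, as in Newman's construction [24].

**Lemma 3.** *For each $\delta\in(0,1)$ there are $d,h_0>0$ with the following property. Let $h\le h_0$, $U>0$, and let $\nu$ be a positive measure of mass at most one on $[0,\tanh\frac U2]$. Then there is a positive measure $\nu'$ on this interval, with the same mass and at most $(U+2d)/h+2$ atoms, such that*

$$\Big|\int x^t\,d\nu-\int x^t\,d\nu'\Big|\le2e^U\,e^{-(1-\delta)\pi^2/h}\qquad\text{for all integers }t\ge0 .$$

*Proof.* Let $u_1,\dots,u_\ell$ be the multiples of $h$ in $[-d,U+d]$, and put

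$$Q(x)=\prod_j(1-xx_j),\qquad \mathcal B(x)=\prod_j\frac{x-x_j}{1-xx_j}.$$

The function $-\log\tanh(v/2)=2\sum_{k\text{ odd}}e^{-kv}/k$ is decreasing and has integral $\pi^2/4$ over $(0,\infty)$. For $u\in[0,U]$ and $kh\le d$, the $k$-th node on either side of $u$ is within distance $kh$. By (12),

$$-\log\mathcal B(x)^2\ \ge\ \frac4h\int_h^d\Big(-\log\tanh\frac v2\Big)\,dv\ \ge\ (1-\delta)\frac{\pi^2}h$$

if $d$ is large and $h_0$ is small.

If $\nu$ has at most $\ell+1$ support points, take $\nu'=\nu$. Otherwise take the Gauss rule with $\ell+1$ nodes for $Q^{-2}d\nu$, and multiply its weights by $Q^2$. The resulting positive measure $\nu'$ integrates $P/Q^2$ exactly for every polynomial $P$ of degree at most $2\ell+1$. In particular, it has the same mass as $\nu$.

For $|z|=1$ we have $|\mathcal B(z)|=1$ and $\mathcal B(z)\mathcal B(1/z)=1$. Therefore

$$\frac{1-\mathcal B(x)^2\mathcal B(z)^2}{1-zx}$$

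is, as a function of $x$, of the form $P/Q^2$ with $\deg P<2\ell$. Multiply by $z^{-t-1}/(2\pi i)$ and integrate over the unit circle. This shows that $x^t$ differs from a function that is integrated exactly by at most $\mathcal B(x)^2/(1-x)\le e^U\mathcal B(x)^2$. ∎

*Proof of Theorem 4(ii).* Fix a small $\delta>0$. With $C$ from (10), define

$$t_1=\big\lfloor(\delta\log N/C)^{1/\gamma}\big\rfloor,\qquad t_2=\big\lceil(3\log N/q)^{1/\gamma}\big\rceil,\qquad \lambda_0=\frac{3\log N}{t_1}.$$

Then $f(t)\ge N^{-\delta}$ for $t\le t_1$, $S(t_2)\le N^{-3}$ and $\lambda_0t_2=O(\log N)$. Split $\mu$ at $e^{-\lambda_0}=\tanh(U/2)$. Since $1/\gamma-1=\beta/\gamma$,

$$U=\frac\beta\gamma\log\log N+O(1).$$

On $[0,e^{-\lambda_0}]$ apply Lemma 3 with

$$h=\frac{(1-\delta)\pi^2}{(\frac12+\delta)\log N}.$$

The error is at most $2e^UN^{-1/2-\delta}$ for all $t$. For $t\ge t_1$ it is also at most $e^{-\lambda_0t_1}=N^{-3}$, because both integrals lie between zero and this number.

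On $(e^{-\lambda_0},1)$ use the ordinary Gauss rule with $\ell_0$ nodes. Taylor expansion of $x^t$ at $x=1$ bounds its error by $2(e\lambda_0t/(2\ell_0))^{2\ell_0}$. A suitable $\ell_0=O(\log N)$ makes this at most $N^{-3}$ for all $t\le t_2$.

The two rules together form a probability measure $\mu'$ with at most

$$\frac{1+2\delta}{1-\delta}\,\frac{\beta}{2\pi^2\gamma}\,\log N\,\log\log N+O(\log N) \tag{14}$$

atoms. Put $S'(t)=\int x^td\mu'$ and $f'(t)=S'(t-1)-S'(t)$. The bounds above give

$$\sum_t\big(\sqrt{f}-\sqrt{f'}\big)^2\le\sum_{t\le t_1}\frac{(f-f')^2}{f}+\sum_{t_1<t\le t_2}|f-f'|+S(t_2)+S'(t_2)\le N^{-1-\delta+o(1)}. \tag{15}$$

Now construct a Markov chain with one state for each level $i$ and each atom $x$ of $\mu'_i$. A level with $D_i=1$ has the single atom $1-q_i$. From $(i,x)$ the chain stays with probability $x$. For $j\ne i$ it moves to $(j,x')$ with probability $(1-x)\,p_{ij}\,\mu'_j(\{x'\})$. It starts with the given law of the level $i$ and an atom drawn from $\mu'_i$. State $(i,x)$ has the output law of level $i$.

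The level process of this chain is semi-Markov with the same $(p_{ij})$ and with dwell time laws $f'_i$. The first $N$ sojourns determine $Z_1,\dots,Z_N$. By (15), the Hellinger affinity between their laws in the two models is at least

$$\big(1-N^{-1-\delta+o(1)}\big)^N\to1 .$$

Thus the total variation distance tends to zero, and observational noise cannot increase it. By (14), the number of states is at most $(1+\eta)s_N$ if $\delta$ is small. ∎

## V. Discussion

The singular values of a matrix of counts give a test of the hidden Markov hypothesis whose level holds at every record length. The test detects all four violations studied in [7], and for the three that depend on a continuous parameter its rate cannot be improved. Unlike the calibration in [7], it needs no lower bound on the number of transitions, and it remains valid with surplus states.

Theorem 4 quantifies the ambiguity between Markov and fractal gating. Every fixed Markov scheme is eventually rejected. However, excluding all schemes with $s$ states requires a record with

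$$\log N=(1+o(1))\,\frac{s}{\kappa\log s}\qquad(s\to\infty),$$

whatever method is used. For the value $D=1.7$ discussed in [7], each level contributes $7/(6\pi^2)\approx0.12$ to $\kappa$. A good Markov fit with a moderate number of states is therefore not by itself evidence against fractal gating. The constant does not depend on the noise, so to leading order a noisy record excludes as many states as a noiseless one.

The results have limits. The threshold (2) is conservative, and no simulations were performed, so we make no claim about power relative to [7] at a particular record length. The relative error in Theorem 4 may decrease very slowly. The statistic uses four observations at a time and is not claimed to detect every process outside $\mathcal H_s$. By design, it does not test a parametric form of the noise. Finally, the boundary case $D=2$ and other power law dwell times [25] are not covered by Theorem 4. They require windows that grow like a power of $N$, for which the factor $w^{7/2}$ in (8) is no longer negligible.
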